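\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\sct}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\begin{document}
\title{The Cost of Determinization in Automata Theory\\ Based on Quantum Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An automaton based on quantum logic takes its truth values in an orthomodular lattice. Ying proved that the power set construction is correct for all such automata only when the lattice is Boolean. Li then gave a larger construction that is always correct. We find the optimal number of states. To each finite set $X$ of truth values we attach an integer $D(X)$ such that every $n$-state automaton with values in $X$ has a deterministic equivalent with $D(X)^n$ states. For large $n$ this bound is attained exactly over four letters, and up to a factor $1-o(1)$ over two. No distributivity or commutativity is assumed, and the lattice may be infinite. When the truth values are unrestricted, the cost is $2^{tn}$ in a finite orthomodular lattice with $t$ atoms, $2^{\Theta(n^{2d-1})}$ in the logic of a $d$-dimensional Hilbert space, and $2^{2^{\Theta(n^2)}}$ in every orthomodular lattice of infinite height. We also prove that translating regular expressions into automata, which has linear cost in Boolean logic, costs a tower of exponentials of linear height in the logic of an infinite-dimensional Hilbert space.
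\end{abstract}

\noindent\textbf{Contents}

1. Introduction

2. Quantum logic and automata

3. Orthomodular lattice-valued deterministic automata

4. The cost of determinization in a given quantum logic

5. Orthomodular lattice-valued regular expressions

6. Conclusion

\sct{1. Introduction}

A nondeterministic automaton with $n$ states can be simulated by a deterministic one with $2^n$ states, and this number cannot be lowered [Mo71]. The simulation merges all runs that arrive at the same state. Merging is justified by the distributive law, which fails in the quantum logic of G. Birkhoff and J. von Neumann [BN36].

M. S. Ying [Yi04, Yi07] developed a theory of automata whose truth values lie in an orthomodular lattice $\ell$, with underlying set $L$. The theorem that sets the pattern for that theory is [Yi04, Theorem 4.1]. For finite $\ell$ it considers the power set construction, which has $|L|^n$ states. It shows that the construction is correct to the degree that the truth values of the automaton commute, and that it is correct for all automata if and only if $\ell$ is Boolean. The Kleene theorem is treated in the same way.

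Y. M. Li [Li07] showed that another construction always works. If $X_\wedge$ is the set of meets of the truth values in the automaton, his deterministic automaton has
$$2^{\,n\,|X_\wedge\setminus\{0\}|}$$
states. He also proved the Kleene theorem without a commutator. Related results for arbitrary bounded lattices and strong bimonoids are due to M. Droste, T. St\"uber and H. Vogler [DSV10], M. \'Ciri\'c et al.\ [CDIV10], and Droste and Vogler [DV12]. For finite distributive lattices, O. Kupferman and Y. Lustig [KL07] studied the blow-up of determinization and its dependence on the size of the lattice. For non-distributive lattices we know of no matching bounds.

This paper supplies them. Our main result, Theorem 3.1, says that the optimal number of states for automata with values in a finite set $X$ is $D(X)^n$. Here $D(X)$ counts the down-sets of those elements of $X_\wedge$ that are not joins of smaller ones. This strengthens the negative part of Ying's theorem: if a finite $\ell$ is not Boolean, then no construction whatever has $|L|^n$ states. For the six-element ``Chinese lantern'', for example, the power set construction has $6^n$ states and is incorrect, Li's has up to $32^n$, and the optimum is $16^n$.

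We then maximize over $X$. For a fixed alphabet with at least two letters, the costs are as follows. The entries of the middle column, and the first entry of the last, are exact for four or more letters and large $n$, and hold up to a factor $1-o(1)$ for two or three letters.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
orthomodular lattice & $k$ truth values & any truth values\\ \hline
finite, with $t$ atoms & $2^{tn}\quad(k\ge t)$ & $2^{tn}$\\
subspaces of $\mathbb C^d$, $d\ge2$ & $2^{\binom{k}{d-1}n}\quad(k\ge 3d-3)$ & $2^{\Theta(n^{2d-1})}$\\
infinite height & $M(k)^n$ & $2^{2^{\Theta(n^2)}}$
\end{tabular}
\end{center}

\noindent Here $M(k)$ is the $k$th Dedekind number. The upper bounds in the two $\Theta$-estimates can also be obtained by counting meets in Li's construction; what is new there is the lower bounds.

Several of our tools are familiar. Splitting a many-valued structure along join-irreducible elements is standard for distributive lattices [BG04]. When $X=L$ is finite, our lattice of down-sets is the injective hull of G. Bruns and H. Lakser [BL70]. Generators of the full transformation monoid are a common source of worst-case automata [Br13]. The sampling argument in Section 4 follows K. L. Clarkson and P. W. Shor [CS89]. Representing a linear map by its graph, as in Section 5, goes back to von Neumann's coordinatization [N60].

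Section 2 fixes notation and introduces $D(X)$. Section 3 proves the main theorem, and ends with an answer to the open problem in [Yi04, Section 3]. Section 4 finds the order of the cost in every infinite orthomodular lattice. Section 5 treats the Kleene theorem. Numbered references to [Yi04] are to the arXiv version.

\sct{2. Quantum Logic and Automata}

\hd{2.1. Orthomodular Lattices}

\smallskip
Throughout, $\ell=\langle L,\le,\wedge,\vee,\bot,0,1\rangle$ is an orthomodular lattice with $0\ne1$. Its \emph{height} is the supremum of the lengths of its finite chains, where a chain with $d+1$ elements has length $d$. We write $\ell(\mathcal H)$ for the lattice of closed subspaces of a Hilbert space $\mathcal H$. Thus $\ell(\mathbb C^d)$ has height $d$. We use four standard facts [Ka83].

(i) If $\ell$ has finite height, then every element is a finite join of atoms.

(ii) A chain $0=c_0<\dots<c_N=1$ generates a Boolean subalgebra with $N$ atoms.

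(iii) Pairwise commuting elements generate a Boolean subalgebra.

(iv) If one of three elements commutes with the other two, then the three generate a distributive sublattice (the Foulis--Holland theorem).

\hd{2.2. Orthomodular Lattice-Valued Automata}

\smallskip
We follow [Yi04]. An \emph{automaton} over a finite alphabet $\Sigma$ is $\Re=\langle Q,I,T,\delta\rangle$, where $Q$ is finite, $I,T:Q\to L$ and $\delta:Q\times\Sigma\times Q\to L$. It accepts the $\ell$-valued language
$$rec_\Re(\sigma_1\cdots\sigma_l)=\bigvee_{q_0,\dots,q_l\in Q}\Big(I(q_0)\wedge\bigwedge_{i=1}^l\delta(q_{i-1},\sigma_i,q_i)\wedge T(q_l)\Big).$$
The term in parentheses is the \emph{weight} of the path. Two automata are \emph{equivalent} if they accept the same language. For $X\subseteq L$, we call $\Re$ \emph{$X$-valued} if $I,T,\delta$ take their values in $X\cup\{0,1\}$.

The automaton is a \emph{DFA} if exactly one state $q$ has $I(q)>0$ and, for all $p,\sigma$, exactly one $q$ has $\delta(p,\sigma,q)>0$. A DFA is \emph{crisp} if these nonzero values all equal $1$. General DFAs are the model of [Yi04], and crisp ones are the model of [Li07]. An equivalent DFA may use any values in $L$.

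The \emph{residual} of a language $A:\Sigma^*\to L$ by a word $s$ is $A_s(s')=A(ss')$.

\hd{Lemma 2.1.} A crisp DFA accepting $A$ has at least as many states as $A$ has residuals. An arbitrary DFA accepting $A$ has at least as many states as $A$ has residuals that take the value $1$.

\hd{Proof.} Let $q(s)$ be the state reached on $s$, and let $\lambda(s)$ be the meet of the initial value and the transition values used. Then $A(ss')=\lambda(s)\wedge\mu(q(s),s')$ for some function $\mu$. If the DFA is crisp, or if $A_s$ takes the value $1$, then $\lambda(s)=1$. In that case $q(s)$ determines $A_s$. $\heartsuit$

\hd{2.3. Irreducible Meets}

\hd{Definition 2.1.} Let $X\subseteq L$ be finite. Let $X_\wedge$ be the set of meets of subsets of $X$, including the empty meet $1$. For $c\in X_\wedge$ put
$$c_*=\bigvee\{c'\in X_\wedge:c'<c\},$$
where the join is taken in $\ell$. Define
$$J=J(X)=\{c\in X_\wedge:c_*<c\}.$$
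Let $\D$ be the set of down-sets of the poset $J$, and put $D(X)=|\D|$. For $\lambda\in L$ write $\widehat\lambda=\{j\in J:j\le\lambda\}\in\D$.

\smallskip
The set $\D$ is closed under union and intersection, so it is distributive even when $\ell$ is not. The next lemma shows that $\D$ loses no information about $X_\wedge$, and that any two members of $\D$ can be told apart in $\ell$.

\hd{Lemma 2.2.} (1) $\widehat{\lambda\wedge\mu}=\widehat\lambda\cap\widehat\mu$, \ $\widehat0=\emptyset$ and $\widehat1=J$.

(2) $\bigvee\widehat c=c$ for all $c\in X_\wedge\cup\{0\}$.

(3) For $U\in\D$ and $j\in J$, we have $\bigvee(U\cap\widehat j)=j$ if and only if $j\in U$.

(4) If $Y\subseteq X$, then $J(X)\cap Y_\wedge\subseteq J(Y)$.

\hd{Proof.} (1) is clear, as $0\notin J$. For (2), use induction in the finite poset $X_\wedge$: either $c\in J$, or $c$ is the join of smaller elements of $X_\wedge$. In (3), if $j\in U$ the join is $j$, and otherwise it is at most $j_*<j$. For (4), passing from $X$ to $Y$ can only decrease $c_*$. $\heartsuit$

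\smallskip
By (2), $J\neq\emptyset$, and so $D(X)\ge2$.

\sct{3. Orthomodular Lattice-Valued Deterministic Automata}

The power set construction of [Yi04] stores an element of $L$ at each state. We store an element of $\D$ instead, and take a join in $\ell$ only after the whole input has been read. The following theorem says that this is correct and cannot be improved.

\hd{Theorem 3.1.} Let $X\subseteq L$ have $k\ge1$ elements. Put $D=D(X)$ and $r=\lceil\sqrt k\,\rceil$.

(1) Every $X$-valued automaton with $n$ states is equivalent to a crisp DFA with $D^n$ states.

(2) If $|\Sigma|\ge4$ and $n\ge D+r+5$, then some $X$-valued automaton with $n$ states has no equivalent crisp DFA with fewer than $D^n$ states.

(3) If $|\Sigma|\ge2$, then there are $X$-valued automata $\Re_n$ with $n$ states such that every DFA equivalent to $\Re_n$, crisp or not, has at least $D^{n-120r}$ states. As $n\to\infty$ with $X$ fixed, it has at least $(1-o(1))D^n$ states.

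\hd{Proof of (1).} A \emph{vector} is a map $v:Q\to\D$. Define
$$v_0(q)=\widehat{I(q)},\qquad (v\cdot\sigma)(q)=\bigcup_{p\in Q}\big(v(p)\cap\widehat{\delta(p,\sigma,q)}\big),$$
$$\out(v)=\bigvee\,\bigcup_{q\in Q}\big(v(q)\cap\widehat{T(q)}\big).$$
This is a crisp DFA with state set $\D^Q$, initial state $v_0$ and terminal values $\out$.

Intersection distributes over union. So by Lemma 2.2(1) and induction on $|s|$, the set $\bigcup_q\big((v_0\cdot s)(q)\cap\widehat{T(q)}\big)$ is the union of the sets $\widehat c$, where $c$ runs over the weights of the paths labelled $s$. These weights lie in $X_\wedge\cup\{0\}$. Lemma 2.2(2) now gives
$$\out(v_0\cdot s)=rec_\Re(s).\ \heartsuit$$

A vector is \emph{reachable} if it equals $v_0\cdot s$ for some word $s$. Vectors $v,v'$ are \emph{separated} if $\out(v\cdot s)\ne\out(v'\cdot s)$ for some $s$. Separated reachable vectors give distinct residuals of $rec_\Re$.

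The lower bounds rest on two lemmas. The first packs the truth values into square blocks of transitions, so that $n$ states can carry about $n^2$ values per letter.

\hd{Lemma 3.2.} Let $g,r\ge1$, $|X|\le gr^2$, $w=r+2$ and $n>w$. There is an $X$-valued automaton with $n$ states over $g+3$ letters with the following properties.

(a) Any two distinct vectors are separated.

(b) If $v$ has an entry $J$, then $\out(v\cdot s)=1$ for some $s$.

(c) Every vector with at most $n-w-3$ distinct entries is reachable.

\noindent Every equivalent DFA has at least $D(X)^{n-r-6}$ states.

\hd{Proof.} Let $Q=\{1,\dots,n\}$. Let $I$ and $T$ be $1$ at state $1$ and $0$ elsewhere. Then $v_0=(J,\emptyset,\dots,\emptyset)$ and $\out(v)=\bigvee v(1)$.

Three letters have transition values in $\{0,1\}$. The letter $\pi$ moves the last entry of a vector to the front, $\tau$ swaps the first two entries, and $\kappa$ overwrites the first entry with the second. A cycle of length $n$, a transposition of two of its neighbouring points, and a map of rank $n-1$ generate all maps $Q\to Q$ [GM09, Chapter 3]. Hence:

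\smallskip
$(*)$ \ For each $f:Q\to Q$, some word sends every vector $v$ to $v\circ f$.

\smallskip
The other letters are $\eta_1,\dots,\eta_g$. Choose $x_{hpq}\in X\cup\{0\}$, for $h\le g$ and $p,q\le r$, so that every element of $X$ occurs. Put
\begin{gather*}
\delta(p,\eta_h,q)=x_{hpq}\quad(p,q\le r),\qquad \delta(q,\eta_h,q)=1\quad(q>w),\\
\delta(r+1,\eta_h,r+1)=\delta(r+2,\eta_h,r+1)=1,
\end{gather*}
and let all other values for $\eta_h$ be $0$. Thus $\eta_h$ fixes the entries beyond $w$, writes $v(r+1)\cup v(r+2)$ at position $r+1$, and writes $\emptyset$ at position $w$. If $v$ has $U$ at a position $p\le r$ and $\emptyset$ at the other positions up to $r$, then $(v\cdot\eta_h)(q)=U\cap\widehat{x_{hpq}}$ for $q\le r$.

(a) We first show that for each $x\in X$ one word replaces the first entry $U$ of any vector by $U\cap\widehat x$. Write $x=x_{hpq}$. By $(*)$, make all entries equal to $U$. Apply $\eta_1$, which leaves $U$ at position $n$ and $\emptyset$ at position $w$. By $(*)$, put $U$ at position $p$ and $\emptyset$ everywhere else. Apply $\eta_h$ and move entry $q$ to the front.

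Now let $v\ne v'$, say $j\in v(q)\setminus v'(q)$. Move entry $q$ to the front. Since $j$ is a meet of elements of $X$, a product of the words just described turns the first entries into $v(q)\cap\widehat j$ and $v'(q)\cap\widehat j$. The outputs differ by Lemma 2.2(3).

(b) Move the entry $J$ to the front. The output is $\bigvee J=1$.

(c) Call $S\subseteq\D$ \emph{available} if some reachable vector has all members of $S$ among its entries. By $(*)$, every vector with entries in an available set is reachable. The set $\{\emptyset,J\}$ is available, and so is every subset of an available set.

Suppose that $S$ is available, $\emptyset\in S$ and $|S|\le n-w$. Let $U,U'\in S$ and $x\in X$. We can store $S$ beyond position $w$, fill the first $w$ positions with any members of $S$, and apply some $\eta_h$. This shows that $S\cup\{U\cap\widehat x\}$ and $S\cup\{U\cup U'\}$ are available.

Every $U\in\D$ is the union of the sets $\widehat j$ with $j\in U$. Each $\widehat j$ is obtained by intersecting $J$ with sets $\widehat x$, $x\in X$. So we can build $U$ while keeping only two extra values, a partial union and a partial intersection. Consequently, if $S\supseteq\{\emptyset,J\}$ is available and $|S|\le n-w-2$, then $S\cup\{U\}$ is available for every $U\in\D$. Adding members one at a time, we see that every set of size at most $n-w-3$ is available.

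The last assertion is trivial if $n\le r+6$. Otherwise take the vectors whose first $n-r-6=n-w-4$ entries are arbitrary and whose other entries are $J$. By (a)--(c) they give distinct residuals that take the value $1$. Apply Lemma 2.1. $\heartsuit$

\smallskip
The second lemma reduces the alphabet to two letters. Encoding letters by blocks would multiply the number of states by a constant and so change the base of the exponential. We add only a short run of empty entries, and this run may sit anywhere.

\hd{Lemma 3.3.} Let $r\ge1$, $|X|\le r^2$, $w=r+2$, $z=30r+80$ and $N=n-z>w$. There is an $X$-valued automaton with $n$ states over $\{a,b\}$ that satisfies (a) and (b) of Lemma 3.2, and also:

(c$'$) if $v\in\D^N$ has at most $N-w-3$ distinct entries, then every cyclic shift of $[v]=(v,\emptyset,\dots,\emptyset)\in\D^n$ is reachable.

\noindent Every equivalent DFA has at least $D(X)^{n-120r}$ states.

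\hd{Proof.} Let $\wp$ be the automaton of Lemma 3.2 with $N$ states and $g=1$. Each of its letters $\tau,\kappa,\eta_1$ acts on the first $w$ entries by a $w\times w$ matrix of truth values and fixes the other entries. Call these matrices $B_1,B_2,B_3$.

The new automaton has states $1,\dots,n$, with $I$ and $T$ as before. The letter $a$ shifts all $n$ entries cyclically. Put $P=6w+4$, so that $z=5P$. The letter $b$ fixes the entries beyond $P$. Cut the \emph{window} $1,\dots,P$ into ten consecutive segments of lengths
$$(1,1),\quad(w,w),\quad(w,w),\quad(w,w),\quad(1,1).$$
In each pair, $b$ leads from the first segment to the second. The values are $1$ for the two outer pairs and $B_1,B_2,B_3$ for the inner pairs. No other $b$-transition enters or leaves a state of the window. In particular, $b^2$ empties the window.

Regard vectors as cyclic words over $\D$, and write $\emptyset^l$ for $l$ consecutive empty entries. The words $a^iba^{n-i}$ apply $b$ to any $P$ consecutive positions. The outer pairs give the rules
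$$U\,\emptyset^{P-1}\to\emptyset\,U\,\emptyset^{P-2},\qquad \emptyset^{P-2}\,U\,\emptyset\to\emptyset^{P-1}\,U.$$
For $l\ge2P$ these turn $U\emptyset^l$ into $\emptyset^lU$: use the first rule while at least $P-1$ empty entries remain on the right, and the second rule afterwards. By moving entries one at a time from right to left in order, we turn $u\emptyset^l$ into $\emptyset^lu$ for any block $u$. The inner pairs give, for a block $u$ of length $w$,
$$\emptyset^P\,u\,\emptyset^P\to\emptyset^{P+w}\,(uB_i)\,\emptyset^{P-w}.$$

We can now simulate $\wp$. If $v=v'U$, then $v'U\emptyset^{5P}\to v'\emptyset^{5P}U$, which is a cyclic shift of $[v\cdot\pi]$. If $v=v'u$ with $|u|=w$, then
$$v'u\,\emptyset^{5P}\to v'\emptyset^{2P}u\,\emptyset^{3P}\to v'\emptyset^{2P+w}(uB_i)\,\emptyset^{3P-w}\to v'\emptyset^{5P}(uB_i),$$
which is a cyclic shift of $[(uB_i)v']$. The last step uses $3P-w\ge2P$. Combining these operations, we obtain for each letter $\sigma$ of $\wp$ a word, independent of $v$, that sends $[v]$ to $[v\cdot\sigma]$. The map $v\mapsto[v]$ also preserves the initial vector and the output. So (c$'$) follows from (c).

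Property (b) holds by shifting. For (a), take two vectors that differ at position $q$. Apply $b^2$ to each window that avoids $q$. This empties all other positions. After a shift the two vectors are $[v]$ and $[v']$ with $v\ne v'$, and we simulate a word that separates $v$ and $v'$ in $\wp$.

Finally, the count in Lemma 3.2 gives the exponent $N-r-6=n-31r-86\ge n-120r$. $\heartsuit$

\hd{Proof of Theorem 3.1(2) and (3).} Any unused letters of $\Sigma$ are given transition values $0$.

(2) Use Lemma 3.2 with $g=1$. Since $n-w-3\ge D$, all $D^n$ vectors are reachable. They are pairwise separated, so Lemma 2.1 applies.

(3) The first bound is trivial for $n\le120r$, and otherwise it is Lemma 3.3. For the second, let $n$ be so large that $N-w-3\ge D$. Then every vector with $z$ consecutive empty entries is reachable. The proportion of vectors that have such a run and also an entry $J$ is at least
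$$1-(1-D^{-z})^{\lfloor n/z\rfloor}-(1-D^{-1})^n,$$
which tends to $1$. By (a) and (b), these vectors give distinct residuals that take the value $1$. $\heartsuit$

\smallskip
The orthocomplement was not used, so Theorem 3.1 holds in every bounded lattice. For finite orthomodular lattices it takes the following form. Part (2) extends [Yi04, Theorem 4.1(3)] from the power set construction to all constructions of the same size.

\hd{Corollary 3.4.} Let $\ell$ be finite, with $t$ atoms, and let $|\Sigma|\ge2$.

(1) Every automaton with $n$ states has an equivalent crisp DFA with $2^{tn}$ states. Some require $(1-o(1))2^{tn}$ states in any DFA. If $|\Sigma|\ge4$ and $n$ is large, some require exactly $2^{tn}$ states in a crisp DFA.

(2) The following two statements are equivalent:

\qquad (i) $\ell$ is a Boolean algebra;

\qquad (ii) for all $n$, every automaton with $n$ states has an equivalent DFA with at most $|L|^n$ states.

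\hd{Proof.} Take $X=L$. Every element is a join of atoms, so $J$ is the set of atoms and $D=2^t$. This gives (1). The map $\lambda\mapsto\widehat\lambda$ is an order embedding of $L$ into the power set of $J$. Hence $|L|\le2^t$, with equality exactly when $\ell$ is Boolean. Now (2) follows from (1). $\heartsuit$

\smallskip
We end this section with a by-product that needs only the existence of equivalent crisp DFAs. Let $\ell$ be complete, and use the Sasaki hook $\lambda\to\mu=\lambda^\bot\vee(\lambda\wedge\mu)$. The truth value of ``$A$ is regular'' is
$$\lceil Reg_\Sigma(A)\rceil=\bigvee_\Re\ \bigwedge_{s\in\Sigma^*}\big((A(s)\to rec_\Re(s))\wedge(rec_\Re(s)\to A(s))\big).$$
Ying asked for which $\ell$ these truth values exhaust $L$ [Yi04, after Example 3.4]. They always do.

\hd{Proposition 3.5.} For every $\lambda\in L$ there is a language $A$ with $\lceil Reg_\Sigma(A)\rceil=\lambda$.

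\hd{Proof.} Let $K\subseteq\Sigma^*$ be a classical non-regular language. Let $A$ be $\lambda^\bot$ on $K$ and $0$ elsewhere. An automaton accepting the constant $0$ contributes $\lambda$ to the join.

Now let $\Re$ be arbitrary. By Theorem 3.1(1), $rec_\Re$ has finitely many level sets, all regular. So it takes the same value $\mu$ at some word in $K$ and some word outside $K$. The contribution of $\Re$ is therefore at most
$$(\lambda^\bot\to\mu)\wedge(\mu\to0)=\big(\lambda\vee(\lambda^\bot\wedge\mu)\big)\wedge\mu^\bot.$$
The element $\lambda^\bot\wedge\mu$ is orthogonal to both $\lambda$ and $\mu^\bot$. By the Foulis--Holland theorem the right side equals $\lambda\wedge\mu^\bot\le\lambda$. $\heartsuit$

\sct{4. The Cost of Determinization in a Given Quantum Logic}

In an infinite lattice, larger automata can use more truth values. We therefore maximize $D(X)$, first for a given number of values and then for a given number of states. Put
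$$D_\ell(k)=\max_{|X|\le k}D(X),\qquad j_\ell(k)=\max_{|X|\le k}|J(X)|.$$
The Dedekind number $M(k)$ counts the up-closed families of subsets of $\{1,\dots,k\}$. It satisfies
\begin{equation}\label{ded}
2^{2^k/(k+1)}\le2^{\binom k{\lfloor k/2\rfloor}}\le M(k)\le2^{2^k}.
\end{equation}

\hd{Theorem 4.1.} (1) $D_\ell(k)\le M(k)$, with equality if $\ell$ has infinite height.

(2) If $\ell$ has height $d\ge2$ and $k\ge3(d-1)$, then
$$j_\ell(k)\le\binom k{d-1},\qquad D_\ell(k)\le2^{\binom k{d-1}}.$$
Both are equalities for $\ell=\ell(\mathbb C^d)$.

\hd{Proof.} List $X$ as $x_1,\dots,x_k$, padding with $1$ if necessary. For $A\subseteq\{1,\dots,k\}$ write $x_A=\bigwedge_{i\in A}x_i$.

(1) A down-set $U\in\D$ gives the up-closed family $\{A:x_A\le j\text{ for some }j\in U\}$. If $x_A\in J$, then $A$ is in this family exactly when $x_A\in U$. So the family determines $U$, and $D(X)\le M(k)$.

If the height is infinite, take a Boolean subalgebra with $2^k$ atoms $p_S$, indexed by the subsets $S$ of $\{1,\dots,k\}$. Put $x_i=\bigvee_{S\ni i}p_S$. Then $x_A=\bigvee_{S\supseteq A}p_S$. The elements of $X_\wedge$ strictly below $x_A$ are all orthogonal to $p_A$, so $x_A\in J$. Thus $J$ is dual to the poset of subsets, and $D(X)=M(k)$.

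(2) For each $j\in J$ choose a set $A_j$ of minimum size with $x_{A_j}=j$. These sets are distinct. In any ordering of $A_j$, the partial meets decrease strictly from $1$ to $j>0$. Hence
\begin{equation}\label{short}
|A_j|\le d-1.
\end{equation}
Call $j$ \emph{full} if equality holds.

\emph{Claim: if $i\in J$ is not full, then $A_i\subset A_j$ for at most one full $j$.} Take such a $j$ and any $l\in A_j\setminus A_i$. Order $A_j$ so that it begins with $A_i$, followed by $l$. The partial meets, together with $0$, form a chain of length $d$, which cannot be refined. Since $i\wedge x_l\le i_*<i$, we get $i\wedge x_l=i_*$. This holds for every $l\in A_j\setminus A_i$, so $j=i_*$. The claim follows.

Call a $(d-1)$-subset of $\{1,\dots,k\}$ \emph{unused} if it is not $A_j$ for a full $j$. Put $u=k-d+1\ge2(d-1)$. If $|A_i|=d-1-h$ with $h\ge1$, then by the claim $A_i$ has at least
$$\binom{u+h}h-1\ge\frac{u^h}{h!}$$
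unused supersets. Let each non-full $i$ divide a unit of mass equally among the unused supersets of $A_i$. An unused set receives at most
$$\sum_{h\ge1}\binom{d-1}h\frac{h!}{u^h}\le\sum_{h\ge1}\Big(\frac{d-1}u\Big)^h\le1.$$
So there are no more non-full elements than unused sets. This gives $|J|\le\binom k{d-1}$, and $D(X)\le2^{|J|}$ gives the second bound.

In $\mathbb C^d$ take $k$ hyperplanes such that any $d$ of them meet in $0$. Their $(d-1)$-fold intersections are $\binom k{d-1}$ distinct lines. These are atoms, so they form an antichain in $J$, and both bounds are attained. $\heartsuit$

\smallskip
Let $f_\ell(n,m)$ be the least number such that every automaton with $n$ states over $m$ letters has an equivalent DFA with at most that many states. The next theorem holds whether or not the DFA is required to be crisp. Logarithms are to base $2$.

\hd{Theorem 4.2.} Let $m\ge2$ and let $n$ be sufficiently large. The implied constants and the threshold for $n$ are absolute in (1), and depend only on $d$ in (2) and (3).

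(1) If $\ell$ has infinite height, then $\log\log f_\ell(n,m)=\Theta(mn^2)$.

(2) If $\ell$ has finite height $d\ge2$, then $\log f_\ell(n,m)=\Theta\big(n\,j_\ell(mn^2)\big)$. If $\ell$ is also infinite, this is $\Omega(mn^3)$ and $O(m^{d-1}n^{2d-1})$.

(3) If $\ell=\ell(\mathbb C^d)$ with $d\ge2$, then $\log f_\ell(n,m)=\Theta(m^{d-1}n^{2d-1})$.

\hd{Proof.} We first show that, for an absolute constant $0<c<1$ and large $n$,
\begin{equation}\label{sand}
D_\ell(\lceil cmn^2\rceil)^{n/3}\le f_\ell(n,m)\le D_\ell(mn^2+2n)^n.
\end{equation}
An automaton uses at most $mn^2+2n$ values, so Theorem 3.1(1) gives the upper bound. For $m\ge4$ use Lemma 3.2 with $g=m-3$ and $r=\lfloor n/2\rfloor$. For $m\in\{2,3\}$ use Lemma 3.3 with $r=\lfloor n/200\rfloor$. In both cases $X$ may be any set of at most $\lceil cmn^2\rceil$ elements, and the exponent is at least $n/3$.

(1) Combine (\ref{sand}), Theorem 4.1(1) and (\ref{ded}).

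(2) A chain in $J(X)$ has at most $d$ elements, so $J(X)$ has an antichain of size at least $|J(X)|/d$. Distinct subsets of an antichain generate distinct down-sets. Thus
$$j_\ell(k)/d\le\log D_\ell(k)\le j_\ell(k).$$
It remains to see that changing $k$ by a constant factor changes $j_\ell(k)$ by at most a constant factor. We claim that
$$j_\ell(k)\ge\Big(\frac k{2K}\Big)^{d-1}j_\ell(K)\qquad(2d\le k\le K).$$
Choose $X$ attaining $j_\ell(K)$. We may assume $|X|>k$. Let $Y$ be a uniformly random $k$-subset of $X$. By (\ref{short}), each $j\in J(X)$ is a meet of at most $d-1$ elements of $X$. These all lie in $Y$ with probability at least $(k/2K)^{d-1}$, and then $j\in J(Y)$ by Lemma 2.2(4). Taking expectations proves the claim. With (\ref{sand}), this gives the first assertion.

An infinite $\ell$ of finite height has infinitely many atoms. Taking $X$ to consist of $k$ atoms gives $j_\ell(k)\ge k$. The upper bound comes from Theorem 4.1(2).

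(3) This follows from (2) and the equality in Theorem 4.1(2). $\heartsuit$

\smallskip
These results show what the commutativity hypothesis of [Yi04] is worth. In $\ell(\mathbb C^d)$, commuting values lie in a Boolean subalgebra with at most $d$ atoms, so $2^{dn}$ states suffice. Without the hypothesis the cost over a fixed alphabet is $2^{\Theta(n^{2d-1})}$. For a single qubit it rises from at most $4^n$ to $2^{\Theta(n^3)}$. In infinite height commutativity saves nothing in the worst case, since the extremal values in Theorem 4.1(1) commute.

\sct{5. Orthomodular Lattice-Valued Regular Expressions}

As in [Yi04, Section 7], regular expressions are built from the letters, $\varepsilon$ and $\phi$ by the operations $\lambda\alpha$ $(\lambda\in L)$, $\alpha+\beta$, $\alpha\cdot\beta$ and $\alpha^*$. Atomic expressions denote their usual two-valued languages, and
\begin{gather*}
L(\lambda\alpha)(s)=\lambda\wedge L(\alpha)(s),\qquad L(\alpha+\beta)(s)=L(\alpha)(s)\vee L(\beta)(s),\\
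L(\alpha\cdot\beta)(s)=\bigvee_{s=s_1s_2}\big(L(\alpha)(s_1)\wedge L(\beta)(s_2)\big),\\
L(\alpha^*)(s)=\bigvee_{l\ge0,\ s=s_1\cdots s_l}\ \bigwedge_{i=1}^lL(\alpha)(s_i).
\end{gather*}
The \emph{size} of an expression is the number of nodes in its syntax tree. Put $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$.

Every expression has an equivalent automaton [Li07, DV12]. If $\ell$ is Boolean, the constructions of [Yi04, Sections 5 and 6] give one with linearly many states. Without distributivity, no elementary bound exists. Part (1) below is a count of states in the known type of construction, included to show that part (2) is sharp.

\hd{Theorem 5.1.} Fix an alphabet with $m\ge2$ letters.

(1) In every $\ell$, an expression of size $\nu$ has an equivalent crisp DFA with at most $\tow(O(\nu))$ states.

(2) Let $\ell=\ell(\mathcal H)$ with $\mathcal H$ infinite-dimensional. For all large $\nu$ there is an expression of size at most $\nu$ for which every equivalent automaton, even a nondeterministic one, has at least $\tow(\Omega(\nu))$ states.

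\hd{Proof.} (1) Suppose that $\alpha$ and $\beta$ have crisp DFAs with at most $N$ states each. Denote their state sets by $Q,Q'$, their initial states by $q_0,q_0'$, and their terminal values by $T,T'$. For $\lambda\alpha$, replace $T$ by $\lambda\wedge T$. For $\alpha+\beta$, use the product DFA.

For $\alpha\cdot\beta$, take the disjoint union, with initial state $q_0$. For each $q\in Q$, add transitions $(q,\sigma,q_0'\cdot\sigma)$ of value $T(q)$, and change the terminal value of $q$ to $T(q)\wedge T'(q_0')$.

For $\alpha^*$, add a state $\iota$ as the only initial and terminal state, and put $\iota\cdot\sigma=q_0\cdot\sigma$. From each state $q$, use transitions $(q,\sigma,q\cdot\sigma)$ of value $1$ and $(q,\sigma,\iota)$ of value $T(q\cdot\sigma)$.

In these last two automata, the paths correspond to the factorizations of the input and have the required weights. Empty factors may be ignored in $\alpha^*$, because deleting them can only increase a meet. Both automata have at most $2N$ states. By Theorems 3.1(1) and 4.1(1), they have crisp DFAs with at most $M(4mN^2+4N)^{2N}$ states. So each operation adds a bounded number of exponentials.

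(2) We construct expressions of size $O(H)$ that take at least $\tow(H)$ values. Let $K_0=\{1,2,3,4\}$. With $N_h=|K_h|$, let $K_{h+1}$ be the set of all $\lfloor N_h/2\rfloor$-subsets of $K_h$. Then $N_1=6$, $N_2=20$, and $N_{h+1}\ge2^{N_h/2}$ for $h\ge1$. By induction, $N_h/4\ge\tow(h)$ for $h\ge2$.

Fix $H\ge2$. Put $d_H=1$, and $d_h=N_{h+1}d_{h+1}$ for $h<H$. Choose mutually orthogonal subspaces $E_{h,i}$ of $\mathcal H$ with $\dim E_{h,i}=d_h$, for $0\le h\le H$ and $i\in K_h$. Put $V_h=\bigoplus_iE_{h,i}$. For $h<H$ and $i\in K_h$ let
$$F_{h,i}=\bigoplus_{S\in K_{h+1},\ i\in S}E_{h+1,S}.$$
The members of $K_{h+1}$ all have the same size, so
\begin{equation}\label{meet}
\bigwedge_{i\in S}F_{h,i}=E_{h+1,S}\qquad(S\in K_{h+1}).
\end{equation}
Since $\dim F_{h,i}\le d_h$, there is a linear map $\varphi_h:V_h\to V_{h+1}$ with $\varphi_h(E_{h,i})=F_{h,i}$ for all $i$. Let $G_h=\{\xi-\varphi_h\xi:\xi\in V_h\}$. For $\zeta,\xi\in V_h$, the vector $\zeta+\xi-\varphi_h\xi$ lies in $V_{h+1}$ exactly when $\xi=-\zeta$. Therefore
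\begin{equation}\label{graph}
V_{h+1}\wedge(U\vee G_h)=\varphi_h(U)\qquad(U\le V_h).
\end{equation}

Using these subspaces as scalars, define expressions over two letters $a,b$:
$$\alpha_0=\sum_{i=1}^4E_{0,i}(a^ib^i),\qquad \beta_h=V_{h+1}\big(\alpha_h+G_h(a+b)^*\big),\qquad \alpha_{h+1}=a\cdot\beta_h^*\cdot b.$$
Each step uses $\alpha_h$ once, so $\alpha_H$ has size $O(H)$. Read $a$ and $b$ as opening and closing brackets, and let $\Pi$ be the set of words $asb$ with $s$ well bracketed. Every well-bracketed word factors uniquely into words of $\Pi$.

\emph{Claim: $L(\alpha_h)$ vanishes outside $\Pi$, and for each $i\in K_h$ it takes the value $E_{h,i}$ at some word $s_{h,i}$.} This is clear for $h=0$. Assume it for $h$. By (\ref{graph}), $L(\beta_h)$ vanishes outside $\Pi$, and $L(\beta_h)(s_{h,i})=F_{h,i}$. Hence $L(\beta_h^*)$ vanishes outside $\Pi^*$, and $L(\alpha_{h+1})$ vanishes outside $\Pi$. For $S=\{i_1,\dots,i_l\}\in K_{h+1}$ put
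$$s_{h+1,S}=a\,s_{h,i_1}\cdots s_{h,i_l}\,b.$$
By unique factorization and (\ref{meet}), the value of $L(\alpha_{h+1})$ at this word is $E_{h+1,S}$. This proves the claim.

Thus $L(\alpha_H)$ takes at least $N_H\ge\tow(H)$ values. On the other hand, every value of an $X$-valued automaton is $\bigvee U$ for some $U\in\D$. An automaton with $n$ states therefore takes at most $M(mn^2+2n)$ values. By (\ref{ded}), an automaton equivalent to $\alpha_H$ has $mn^2+2n\ge\tow(H-2)$. So $n\ge\tow(H-O(1))$. $\heartsuit$

\sct{6. Conclusion}

The equivalences of classical automata theory studied here survive in quantum logic, and the lack of distributivity appears in their cost. For a given set $X$ of truth values, determinization costs $D(X)^n$ states. For a given logic and a fixed alphabet, the logarithm of the cost is linear in $n$ if the lattice is finite. It is polynomially bounded and at least cubic if the lattice is infinite of finite height, and it is $2^{\Theta(n^2)}$ otherwise. In infinite dimension, the passage from expressions to automata is non-elementary.

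Some finer questions are left open. Over two or three letters, and for DFAs that are not crisp, we have determined the cost only up to a factor $1-o(1)$. We have not found its exact value for small $n$, and we have not considered a one-letter alphabet. The constants in Theorem 4.2 are also undetermined. For infinite height and fixed $m\ge4$, Lemma 3.2 with $r=n-7$ and (\ref{sand}) give
$$(m-3-o(1))\,n^2\le\log\log f_\ell(n,m)\le(m+o(1))\,n^2,$$
and we do not know the correct coefficient.

\sct{References}

[BG04] G. Bruns and P. Godefroid, Model checking with multi-valued logics, in: \textit{Proc. ICALP 2004}, LNCS 3142, pp. 281--293.

[BL70] G. Bruns and H. Lakser, Injective hulls of semilattices, \textit{Canadian Mathematical Bulletin} \textbf{13}(1970)115--118.

[BN36] G. Birkhoff and J. von Neumann, The logic of quantum mechanics, \textit{Annals of Mathematics} \textbf{37}(1936)823--843.

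[Br13] J. Brzozowski, In search of most complex regular languages, \textit{International Journal of Foundations of Computer Science} \textbf{24}(2013)691--708.

[CDIV10] M. \'Ciri\'c, M. Droste, J. Ignjatovi\'c and H. Vogler, Determinization of weighted finite automata over strong bimonoids, \textit{Information Sciences} \textbf{180}(2010)3497--3520.

[CS89] K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, \textit{Discrete and Computational Geometry} \textbf{4}(1989)387--421.

[DSV10] M. Droste, T. St\"uber and H. Vogler, Weighted finite automata over strong bimonoids, \textit{Information Sciences} \textbf{180}(2010)156--166.

[DV12] M. Droste and H. Vogler, Weighted automata and multi-valued logics over arbitrary bounded lattices, \textit{Theoretical Computer Science} \textbf{418}(2012)14--36.

[GM09] O. Ganyushkin and V. Mazorchuk, \textit{Classical Finite Transformation Semigroups}, Springer, London, 2009.

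[Ka83] G. Kalmbach, \textit{Orthomodular Lattices}, Academic Press, London, 1983.

[KL07] O. Kupferman and Y. Lustig, Lattice automata, in: \textit{Proc. VMCAI 2007}, LNCS 4349, pp. 199--213.

[Li07] Y. M. Li, Finite automata based on quantum logic and their determinization, arXiv:0712.4341, 2007.

[Mo71] F. R. Moore, On the bounds for state-set size in the proofs of equivalence between deterministic, nondeterministic, and two-way finite automata, \textit{IEEE Transactions on Computers} \textbf{C-20}(1971)1211--1214.

[N60] J. von Neumann, \textit{Continuous Geometry}, Princeton University Press, 1960.

[Yi04] M. S. Ying, A theory of computation based on quantum logic (I), arXiv:cs/0403041, 2004; \textit{Theoretical Computer Science} \textbf{344}(2005)134--207.

[Yi07] M. S. Ying, Quantum logic and automata theory, in: \textit{Handbook of Quantum Logic and Quantum Structures}, Elsevier, 2007, pp. 619--754.

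\end{document}
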